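\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\im}{\operatorname{im}}

\title{A $3^{n/6}$ upper bound, up to a polynomial factor,\\
for the size of the complement of an unambiguous automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best published way to complement an $n$-state unambiguous one-way finite
automaton (1UFA) is to determinize either the automaton or its reversal.
This takes $\Theta(\sqrt n\cdot 2^{n/2})$ states in the worst case.

We give a construction that does not compute the sets of reachable states.
Over every alphabet it produces a 1UFA for the complement with at most
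$4n^{13}\cdot3^{n/6}$ states. This lowers the base of the exponential from
$1.414\ldots$ to $1.2009\ldots$. The analysis rests on a new Nordhaus--Gaddum
inequality for maximal cliques, which is tight up to a polynomial factor.

We also show that Colcombet's conjecture on polynomial complementation, which is
false in general, holds whenever a natural graph on the states, or the
complement of that graph, has only induced matchings of bounded size.
\end{abstract}

\section{Introduction}

Complementation is one of the operations that distinguish determinism from
non-determinism most sharply. It costs nothing for a complete deterministic
automaton, and it can cost $2^n$ states for a non-deterministic one
\cite{Birget}. Unambiguous automata have at most one accepting run on each word.
They can be exponentially smaller than deterministic automata \cite{Leung}, but
their equivalence problem is still solvable in polynomial time.

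Colcombet \cite{Colcombet} conjectured that a 1UFA can be complemented at
polynomial cost. Raskin \cite{Raskin} refuted this over the single-letter
alphabet and asked how large the cost is over general alphabets. G\"o\"os, Kiefer
and Yuan \cite{GKY} raised the lower bound to $n^{\tilde\Omega(\log n)}$ over two
letters. Arenas, Broadrick, Liew and Van den Broeck \cite{ABLV} recently obtained
$n^{\Omega(\log n)}$, the strongest published lower bound known to us.

The published upper bounds below $2^n$ for general alphabets come from a single
construction. Jir\'asek, Jir\'askov\'a and \v{S}ebej \cite{JJS} apply the subset
construction to the automaton and to its reversal, and complement the smaller
result. They bound its size by $n\cdot 2^{0.786n}$. Indzhev and Kiefer \cite{IK}
improve this to $\sqrt{n+1}\cdot2^{n/2}$, and show that for this construction
their bound is tight within a factor of two. They leave open whether a different
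construction can do better.

We show that a different construction is exponentially better. It follows a
superset of the reachable states, chosen from a much smaller family.
Unambiguity guarantees that this superset causes at most one spurious accepting
path, and the complement automaton guesses that path. The number of states is
at most $4n^{13}3^{n/6}$. On the examples showing that the analysis in \cite{IK} is
tight, the new construction needs at most $2n$ states. It also identifies a
structure that every family of counterexamples to Colcombet's conjecture must
contain.

This falls short of determining the state complexity of complementation. Our
general bound is still exponential, and we prove no lower bound for arbitrary
complement automata.

The closest earlier work is \cite{IK}. From it we take the graph of
simultaneously reachable states, the plan of bounding a product of two counts,
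and the automata in Remark~\ref{rem:examples}. Maximal sets of simultaneously
reachable states also appear, as maximal rows, in the theory of codes
\cite{BPR}. The construction in Section~\ref{sec:build} and the inequality in
Section~\ref{sec:count} are, to our knowledge, new. The analogous inequality for
\emph{all} cliques is studied in \cite{IK,BCP}.

\section{Basic definitions and the main result}

\begin{definition}
A \emph{1NFA} $A$ consists of a finite alphabet $\Sigma$, a finite set of states
$Q$, sets $Q_0,Q_A\subseteq Q$ of initial and accepting states, and a set of
transitions $T\subseteq Q\times\Sigma\times Q$. Its size is $|Q|$.

A \emph{run} on $a_1\cdots a_m$ is a sequence $q_0,\ldots,q_m$ with
$q_0\in Q_0$ and $(q_{t-1},a_t,q_t)\in T$ for $1\le t\le m$. It is
\emph{accepting} if $q_m\in Q_A$. The language $L(A)$ consists of the words that
have an accepting run. We call $A$ a \emph{1UFA} if no word has two accepting
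runs.

For $X\subseteq Q$ and $a\in\Sigma$, let $\delta(X,a)$ be the set of
$a$-successors of the states in $X$. The \emph{reversal} $A^R$ is obtained by
reversing all transitions and exchanging $Q_0$ with $Q_A$.
\end{definition}

Reversal preserves unambiguity and reverses the language. As in \cite{IK},
several initial states are allowed. Requiring a single one adds at most one
state.

\begin{definition}
Graphs are finite, simple and undirected, and $\overline G$ is the complement of
$G$. Let $\mu(G)$ be the number of inclusion-maximal cliques of $G$. Thus
$\mu(\overline G)$ counts the maximal independent sets of $G$. The graph with no
vertices has one maximal clique, the empty set.

An \emph{induced matching} is an induced subgraph in which every vertex has
degree one. Let $\im(G)$ be the largest number of edges in such a subgraph.
\end{definition}

\begin{definition}\label{def:compatible}
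A graph $G$ on the vertex set $Q$ is \emph{compatible} with $A$ if the following
conditions hold.
\begin{enumerate}
\item[1)] $Q_0$ is a clique.
\item[2)] $Q_A$ is an independent set.
\item[3)] Suppose that $(p,a,p')$ and $(q,a,q')$ are distinct transitions, and
that $p$ and $q$ are equal or adjacent. Then $p'$ and $q'$ are adjacent, and in
particular distinct.
\end{enumerate}
\end{definition}

We will see that every 1UFA has a compatible graph once its useless states are
removed.

\begin{theorem}\label{thm:main}
For every 1UFA $A$ with $n\ge1$ states, over any alphabet, the language
$\overline{L(A)}$ is recognized by a 1UFA with at most
\[
 4n^{13}\cdot 3^{n/6}=O(1.201^n)
\]
states. If $G$ is any graph compatible with $A$, then
$(n+1)\min\{\mu(G),\mu(\overline G)\}$ states suffice.
\end{theorem}

\section{Proof sketch}

Join two states by an edge when some word reaches both. The set of states
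reached by a word is then a clique. The set of states from which a word is
accepted is independent, because the automaton is unambiguous. The two subset
constructions therefore use cliques and independent sets as their states.

We keep only \emph{maximal} cliques. After reading a letter, we take the
successors of the current clique and enlarge that set to a maximal clique by a
fixed rule. This deterministic process keeps every reachable state, but it also
introduces states that are not reachable.

Errors are introduced at many steps and are never removed, so one might expect
to lose all control. However, the final clique contains at most one accepting
state, and each state of a clique has at most one predecessor in the previous
clique. There is thus at most one candidate for an accepting run. Traced
backwards, the candidate either reaches an initial state at the start of the
word, or stops at a state introduced by an enlargement. The word is rejected
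exactly when the second case occurs or there is no candidate. The complement
automaton follows the spurious candidate, which multiplies its size by at most
$n+1$. Since the candidate is unique, this automaton is unambiguous.

The same construction applied to the reversal uses maximal independent sets. A
graph has at most $3^{n/3}$ objects of either kind, but it cannot come close to
this number for both kinds. A clique and an independent set share at most one
vertex, so a vertex that occurs often in the first family usually occurs rarely
in the second. An entropy estimate shows that the \emph{product} of the two
counts is at most $3^{n/3}$ times a polynomial. Taking the smaller count gives
the exponent $n/6$.

\section{Graphs compatible with an automaton}

Call a state \emph{useful} if it occurs in some accepting run.

\begin{lemma}\label{lem:exists}
Let $A$ be a 1UFA in which all states are useful. Join two distinct states if
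some word has runs ending in both. The resulting graph is compatible with $A$.
\end{lemma}

\begin{proof}
The empty word shows that $Q_0$ is a clique. Two adjacent accepting states would
give two accepting runs on one word, so $Q_A$ is independent.

Let $(p,a,p')$ and $(q,a,q')$ be as in condition~3. Some word $u$ has a run
ending in $p$ and a run ending in $q$. When $p=q$, this holds because $p$ is
useful. Appending the two transitions gives two distinct runs on $ua$.

If $p'=q'$, we can extend both runs along one path to an accepting state, since
$p'$ is useful. This contradicts unambiguity. Hence $p'\ne q'$, and the word $ua$
shows that they are adjacent.
\end{proof}

\begin{lemma}\label{lem:reverse}
If $G$ is compatible with $A$, then $\overline G$ is compatible with $A^R$.
\end{lemma}

\begin{proof}
Conditions 1 and 2 are exchanged. For condition 3, let $(p,a,p')$ and $(q,a,q')$
be distinct transitions of $A$ such that $p'$ and $q'$ are equal or adjacent in
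$\overline G$. Then $p'$ and $q'$ are not adjacent in $G$. By condition 3 for
$A$, the states $p$ and $q$ are neither equal nor adjacent in $G$. So they are
adjacent in $\overline G$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $G$ be compatible with $A$, let $K$ be a clique and let $a$ be a letter. Then
$\delta(K,a)$ is a clique, and each of its states has exactly one
$a$-predecessor in $K$.
\end{lemma}

\begin{proof}
By condition 3, two distinct $a$-transitions starting in $K$ end in distinct
adjacent states. This gives both assertions.
\end{proof}

The lemma applies to every clique, including cliques that no word reaches. This
is why we are free to enlarge the current set of states.

\section{Building the complement from maximal cliques}\label{sec:build}

Fix an automaton $A$ and a compatible graph $G$. For every clique $X$, fix a
maximal clique $\ext(X)\supseteq X$. For example, add vertices greedily in a
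fixed order. For a maximal clique $K$ and a letter $a$, put
\[
 K\cdot a=\ext(\delta(K,a)).
\]
This is well defined by Lemma~\ref{lem:step}. Also put $K_0=\ext(Q_0)$.

Let $\bot$ be a new symbol. By condition 2, a clique $K$ contains at most one
accepting state. Let $f(K)$ be this state if it exists, and $\bot$ otherwise.

We define an automaton $B$. Its states are the pairs $(K,x)$, where $K$ is a
maximal clique and $x\in K\cup\{\bot\}$. Its initial states are the pairs
$(K_0,x)$ with $x\notin Q_0$, including $(K_0,\bot)$. Its accepting states are
the pairs $(K,f(K))$. For each $K$ and each letter $a$, its $a$-transitions are
\begin{align*}
 (K,\bot)&\longrightarrow(K\cdot a,\bot),\\
 (K,\bot)&\longrightarrow(K\cdot a,q')
   &&\text{for }q'\in(K\cdot a)\setminus\delta(K,a),\\
 (K,q)&\longrightarrow(K\cdot a,q')
   &&\text{for }q\in K\text{ and }(q,a,q')\in T.
\end{align*}
The second kind of transition starts a spurious path, and the third kind
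continues it.

For a word $a_1\cdots a_m$, define
\[
 K_t=K_{t-1}\cdot a_t,\qquad R_0=Q_0,\qquad R_t=\delta(R_{t-1},a_t).
\]
So $R_t$ is the set of states that $A$ really reaches. An immediate induction
gives $R_t\subseteq K_t$. Note that $\bot\notin R_t$.

\begin{lemma}\label{lem:runs}
The number of runs of $B$ on $a_1\cdots a_t$ that end in a state $(K,x)$ is one
if $K=K_t$ and $x\notin R_t$. Otherwise it is zero.
\end{lemma}

\begin{proof}
The first component evolves deterministically, so we only need to consider
$K=K_t$. For $t=0$ the statement is the definition of the initial states. Let
$t\ge1$, and assume the statement for $t-1$.

Suppose first that $x\notin\delta(K_{t-1},a_t)$. This includes the case $x=\bot$.
Then $x\notin R_t$, because $R_{t-1}\subseteq K_{t-1}$. Among the states with
first component $K_{t-1}$, the only $a_t$-predecessor of $(K_t,x)$ is
$(K_{t-1},\bot)$. By induction exactly one run on $a_1\cdots a_{t-1}$ ends there.
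Hence exactly one run ends in $(K_t,x)$.

Suppose now that $x\in\delta(K_{t-1},a_t)$. By Lemma~\ref{lem:step}, the state
$x$ has a unique $a_t$-predecessor $y$ in $K_{t-1}$. Among the states with first
component $K_{t-1}$, the only $a_t$-predecessor of $(K_t,x)$ is therefore
$(K_{t-1},y)$. Moreover, $x\in R_t$ if and only if $y\in R_{t-1}$, again because
$R_{t-1}\subseteq K_{t-1}$. The induction hypothesis for $(K_{t-1},y)$ gives the
statement.
\end{proof}

\begin{lemma}\label{lem:complement}
The automaton $B$ is a 1UFA recognizing $\overline{L(A)}$. Its size is
\[
 \sum_K(|K|+1)\le(|Q|+1)\,\mu(G),
\]
where $K$ ranges over the maximal cliques of $G$.
\end{lemma}

\begin{proof}
An accepting run on $a_1\cdots a_m$ must end in $(K_m,f(K_m))$. By
Lemma~\ref{lem:runs}, there is one such run if $f(K_m)\notin R_m$, and none
otherwise. Since $R_m\subseteq K_m$, the only accepting state of $A$ that can
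belong to $R_m$ is $f(K_m)$. So $f(K_m)\notin R_m$ holds exactly when $A$ rejects
the word. The size follows from the definition of the states.
\end{proof}

\section{Counting maximal cliques in a graph and its complement}
\label{sec:count}

We use the theorem of Miller and Muller and of Moon and Moser
\cite{MoonMoser,Wood}: a graph with $r$ vertices has at most $3^{r/3}$ maximal
cliques. We show that the product of the counts for a graph and its complement
obeys the same bound, up to a polynomial factor.

Logarithms are to base two. We write $H$ for Shannon entropy and $h$ for the
binary entropy function, which is increasing on $[0,1/2]$. For $0<x\le1$ we have
the standard estimate $h(x)\le x\log(e/x)$. For $0\le x\le 1$ and $n\ge1$,
Gibbs' inequality applied to the distribution $(\frac1{n+1},\frac n{n+1})$ gives
\begin{equation}\label{eq:gibbs}
 h(x)\le x\log(n+1)+(1-x)\log\frac{n+1}{n}
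      =x\log n+\log\Bigl(1+\frac1n\Bigr).
\end{equation}

\begin{lemma}\label{lem:product}
Every graph $G$ with $n\ge1$ vertices satisfies
\[
 \mu(G)\,\mu(\overline G)\le e\cdot n^{24}\cdot3^{n/3}.
\]
\end{lemma}

\begin{proof}
Choose a maximal clique $C$ and a maximal independent set $I$, uniformly and
independently. For each vertex $v$, put $p_v=\Pr[v\in C]$ and $q_v=\Pr[v\in I]$.
We always have $|C\cap I|\le1$, so taking expectations gives
\begin{equation}\label{eq:overlap}
 \sum_v p_vq_v\le1.
\end{equation}
Partition the vertices into three sets:
\[
 X=\{v:p_v\ge1/24\},\qquad
 Y=\{v\notin X:q_v\ge1/24\},\qquad
 Z=V(G)\setminus(X\cup Y).
\]
Write $c=\frac13\log3>0.528$.

Fix a possible value $D$ of $C\setminus X$, and let $X_D$ be the set of vertices
of $X$ adjacent to all of $D$. Since $C$ is maximal, $C\cap X$ is a maximal
clique of the subgraph induced by $X_D$. It can therefore take at most
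$3^{|X|/3}$ values. By the chain rule and subadditivity of entropy,
\[
 \log\mu(G)=H(C\setminus X)+H(C\cap X\mid C\setminus X)
 \le\sum_{v\in Y\cup Z}h(p_v)+c|X|.
\]
The same argument in $\overline G$, with $I$ and $Y$ in place of $C$ and $X$,
gives
\[
 \log\mu(\overline G)\le\sum_{v\in X\cup Z}h(q_v)+c|Y|.
\]

For $v\in Z$ both probabilities are below $1/24$. Hence
\[
 h(p_v)+h(q_v)\le\tfrac1{12}\log(24e)<0.503<c.
\]
Adding the two bounds, we obtain
\[
 \log\bigl(\mu(G)\mu(\overline G)\bigr)
 \le cn+\sum_{v\in X}h(q_v)+\sum_{v\in Y}h(p_v).
\]

The sets $X$ and $Y$ are disjoint, so their definition and \eqref{eq:overlap}
give
\[
 \sum_{v\in X}q_v+\sum_{v\in Y}p_v\le24\sum_vp_vq_v\le24.
\]
The two remaining entropy sums have at most $n$ terms in total. By
\eqref{eq:gibbs}, they add up to at most
\[
 24\log n+n\log(1+1/n)\le24\log n+\log e.
\]
This proves the lemma.
\end{proof}

We have not tried to optimize the polynomial factor, but the exponential factor
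is optimal. Let $G_m$ be the disjoint union of $m$ triangles and a complete
$m$-partite graph with parts of size three. It has $n=6m$ vertices, and
\begin{equation}\label{eq:extremal}
 \mu(G_m)=3^m+m,\qquad \mu(\overline{G_m})=m\cdot3^m.
\end{equation}

\section{The main result and its proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be compatible with $A$. Lemma~\ref{lem:complement} gives a 1UFA for
$\overline{L(A)}$ with at most $(n+1)\mu(G)$ states.

By Lemma~\ref{lem:reverse}, the graph $\overline G$ is compatible with $A^R$.
Apply Lemma~\ref{lem:complement} to this pair and reverse the result.
Complementation commutes with reversal of words, so we get a 1UFA for
$\overline{L(A)}$ with at most $(n+1)\mu(\overline G)$ states. This proves the
second assertion.

For the first assertion, delete the useless states of $A$. This preserves the
language and unambiguity. If no state remains, the complement is $\Sigma^*$ and
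one state suffices. Otherwise we may assume that all $n$ states are useful,
because the claimed bound increases with $n$. Lemma~\ref{lem:exists} provides a
compatible graph $G$, and Lemma~\ref{lem:product} gives
\[
 (n+1)\min\{\mu(G),\mu(\overline G)\}
 \le2n\sqrt{\mu(G)\mu(\overline G)}
 \le2\sqrt e\,n^{13}3^{n/6}
 \le4n^{13}3^{n/6}.\qedhere
\]
\end{proof}

The second assertion of the theorem also shows that Colcombet's conjecture holds
for a broad class of automata.

\begin{corollary}\label{cor:matching}
Let $G$ be compatible with an $n$-state 1UFA $A$, and let
$k=\min\{\im(G),\im(\overline G)\}$. Then $\overline{L(A)}$ is recognized by a
1UFA with at most
\[
 (n+1)\sum_{j=0}^{k}\binom n{2j}
\]
states. This is $O(n^{2k+1})$ for fixed $k$, and $2^{o(n)}$ when $k=o(n)$.
\end{corollary}

\begin{proof}
A theorem of Alekseev \cite{Alekseev} states that the number of maximal
independent sets of a graph is at most the number of its induced matchings, the
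empty one included. An induced matching is determined by its vertex set. Apply
this to whichever of $G$ and $\overline G$ attains $k$. We get
$\min\{\mu(G),\mu(\overline G)\}\le\sum_{j\le k}\binom n{2j}$, and
Theorem~\ref{thm:main} applies.
\end{proof}

Thus, in any family of counterexamples to the conjecture, both the compatible
graphs and their complements contain arbitrarily large induced matchings. If
complementing the family requires $2^{\Omega(n)}$ states, these matchings have
linear size.

\begin{corollary}
Let $A_1$ and $A_2$ be 1UFAs with $n\ge1$ and $m$ states, and let
$s=4n^{13}3^{n/6}$. Then $L(A_2)\setminus L(A_1)$ has a 1UFA with at most $ms$
states, and $L(A_1)\cup L(A_2)$ has a 1UFA with at most $n+ms$ states.
\end{corollary}

\begin{proof}
We use the usual reduction to complementation. The product of $A_2$ with the 1UFA
for $\overline{L(A_1)}$ is unambiguous and recognizes the difference. Its
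language is disjoint from $L(A_1)$, so its disjoint union with $A_1$ is
unambiguous too.
\end{proof}

\begin{remark}\label{rem:examples}
Indzhev and Kiefer \cite{IK} associate a 1UFA $A_G$ with any non-empty graph $G$.
Its states are the vertices, and one vertex $v_0$ is the only initial and the
only accepting state. Each clique has a letter leading from $v_0$ to all its
vertices. Each independent set has a letter leading from all its vertices to
$v_0$. The graph $G$ satisfies Definition~\ref{def:compatible} for $A_G$. It is
the only graph that does, as the letters for two-element sets show.

Their worst case takes $G$ to be a clique with $r\ge1$ vertices together with
$n-r$ isolated vertices. For a suitable $r$, both subset constructions have at
least $\frac12\sqrt{n+1}\cdot2^{n/2}$ states. Lemma~\ref{lem:complement} gives
only $(r+1)+2(n-r)\le2n$ states.

Now take $G=G_m$. Every maximal clique occurs in our construction after a single
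letter, and every maximal independent set occurs in the reversed construction
after a single letter. By \eqref{eq:extremal}, both constructions have at least
$3^{n/6}$ reachable states. So our analysis of them is tight up to a polynomial
factor. This is a statement about these two constructions, not a lower bound for
all automata recognizing the complement.
\end{remark}

\begin{remark}
The construction is effective. The graph of Lemma~\ref{lem:exists} is found by a
reachability computation on pairs of states, and $\ext$ is computed greedily. We
can generate the reachable parts of the two candidate automata in parallel and
stop when one is finished. This takes time polynomial in $n$, $|\Sigma|$ and the
size of the smaller one.
\end{remark}

\section{Conclusion and further directions}

An unambiguous automaton can be complemented without computing its reachable
sets. A maximal clique containing the reachable states, together with one marked
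state, carries enough information. This reduces the worst-case upper bound from
$2^{n/2}$ to $3^{n/6}$, up to polynomial factors. It also gives polynomial
complementation when a compatible graph or its complement has no large induced
matching.

We do not know whether $3^{1/6}$ is the optimal base. By
Remark~\ref{rem:examples}, a smaller base would need another construction, since
better counting cannot provide it.

Our construction makes very little use of non-determinism. It would be
interesting to know whether dropping unambiguity from the complement automaton
allows a bound of $2^{o(n)}$.

The same question can be asked when the complement automaton may move in both
directions. Two-way non-deterministic automata are now known to need
exponentially many states for complementation in general \cite{OpenAI}. We do
not know the cost when the automaton to be complemented is unambiguous.

\end{document}
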